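# A short proof of sharp concentration for asymmetric simple random tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Sanz-Alonso proved a sharp dimension-free bound for the deviation of a sum of independent rank-one tensors with sub-Gaussian factors. We give a short, self-contained proof of their theorem, including the Gaussian lower bound. The upper bound follows from one scalar inequality, proved by Taylor's formula, and a Gaussian change of variables. It uses no chaining, majorizing measures, nets, order statistics or symmetrization. The proof also gives the optimal dependence on the order of the moment. Combined with the standard chaining bound for sub-Gaussian processes, the same scalar inequality gives a short proof of their second theorem, on multi-product empirical processes.

## 1. Introduction

### 1.1 The theorem

We write $|\cdot|$ for Hilbert space norms, $\|\cdot\|_q$ for the $L_q$ norm, and $\|h\|_{\psi_2}=\inf\{a>0:\mathbb E e^{h^2/a^2}\le2\}$. Recall that $\|h\|_q\le C\sqrt q\,\|h\|_{\psi_2}$ for $q\ge1$. Unless indicated otherwise, all constants, including those implicit in $\lesssim$, depend only on the tensor order $p\ge2$.

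Let $X=(X^{(1)},\dots,X^{(p)})$, where $X^{(k)}$ is a centered random vector in a separable real Hilbert space $H_k$. We assume that $X^{(k)}$ is pre-Gaussian, which means that its covariance $\Sigma_k\neq0$ has finite trace. We also assume that it is sub-Gaussian:
$$
\|\langle X^{(k)},v\rangle\|_{\psi_2}\le K\langle\Sigma_kv,v\rangle^{1/2}\qquad(v\in H_k).
$$
The $p$ components may depend on each other arbitrarily. Let $X_1,\dots,X_N$ be independent copies of the tuple $X$, and put
$$
Z=\Big\|\sum_{i=1}^N\big(X_i^{(1)}\otimes\dots\otimes X_i^{(p)}-\mathbb E\,X^{(1)}\otimes\dots\otimes X^{(p)}\big)\Big\|.
$$
Here $\|T\|=\sup|T(v_1,\dots,v_p)|$, with the supremum over unit vectors $v_k\in H_k$. Define
$$
r_k=\frac{\operatorname{Tr}\Sigma_k}{\|\Sigma_k\|},\qquad
\kappa=\prod_{k=1}^p\|\Sigma_k\|^{1/2},\qquad
\Phi(t)=\sqrt{N\Big(t+\sum_{k=1}^pr_k\Big)}+\prod_{k=1}^p\sqrt{r_k+\log N+t}.
$$

**Theorem 1.**

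(a) *For all $t>0$ and $q\ge1$,*
$$
\mathbb P\{Z>C_pK^p\kappa\,\Phi(t)\}\le e^{-t},\qquad \|Z\|_q\le C_pK^p\kappa\,\Phi(q).
$$

(b) *If $X^{(1)},\dots,X^{(p)}$ are independent and Gaussian, then $\|Z\|_q\ge c_p\,\kappa\,\Phi(q)$ for all $q\ge1$.*

Since $r_k\ge1$, we have $\Phi(0)\le\Phi(q)\le(1+q)^{p/2}\Phi(0)$. Moreover,
$$
\frac{\Phi(0)}N=\Big(\frac{\sum_kr_k}{N}\Big)^{1/2}+\frac1N\prod_{k=1}^p(r_k+\log N)^{1/2}
$$
is exactly the rate $\mathscr E_N$ in the main theorem of Chen and Sanz-Alonso [6, Theorem 2.1]. Thus Theorem 1 contains both halves of that theorem. In [6] the constants depend on $q$, and their dependence on $K$ is left implicit.

### 1.2 Previous work

For sample covariances, the sharp bound is due to Koltchinskii and Lounici [11]. For symmetric tensors $X^{\otimes p}$ of effective rank $r$, Zhivotovskiy [13] obtained the rate $\sqrt{r/N}$ when $N\gtrsim r^{p-1}$. He combined the variational (PAC-Bayesian) method with a decoupling and chaining argument.

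Al-Ghattas, Chen and Sanz-Alonso [3] proved the sharp symmetric bound for all $N$. Abdalla and Vershynin [1] simplified that proof. Their argument uses an $\ell_p$ matrix deviation inequality, order statistics, generic chaining and the majorizing measure theorem.

The asymmetric theorem is due to Chen and Sanz-Alonso [6]. They deduce it, through the majorizing measure theorem, from a bound for multi-product empirical processes. That bound is proved by two chaining arguments built on Mendelson's estimates for order statistics [12]. For $p=2$ they later gave a short derivation, with sharp tails, from the known bound for quadratic empirical processes and the majorizing measure theorem [7]. For general asymmetric tensors of order $p\ge3$, we know of no proof other than the one in [6].

### 1.3 What is new

The main contribution is the proof, which rests on two observations.

1. A centered sum of products $h_iw_i$, with $h_i$ sub-Gaussian, behaves like a sub-Gaussian sum with variance proxy $\sum_iw_i^2+N\|w\|_4^2$. This holds even when $w_i$ depends on $h_i$, and it follows from a second-order Taylor expansion (Lemma 2).
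2. In our problem, $\sum_iw_i^2$ is itself a sum of products. Applying the same inequality to it bounds its supremum by half of that supremum plus the desired quantity. This replaces the key estimate [6, Theorem 4.5].

Sections 2–4 prove Theorem 1 using only elementary probability. For $p\ge3$, the tail bound and the two-sided estimate uniform in $q$ are refinements of the statement in [6]. Section 5, which is not needed for Theorem 1, proves the empirical process theorem [6, Theorem 2.2].

Several ideas are borrowed. Gaussian smoothing of the arguments of a multilinear form comes from the PAC-Bayesian literature; see Catoni and Giulini [5], Zhivotovskiy [13] and Aden-Ali [2]. Lemma 2 is a self-normalized inequality in the tradition of [4, 8]. Its useful feature is that the normalizer contains $w_i^2$ rather than $(h_iw_i)^2$. From [6] we keep the idea of bounding all but two factors by their maxima over the sample, and the two mechanisms behind the lower bound.

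## 2. Two lemmas

**Lemma 2.** *Let $(h_i,w_i)_{i\le N}$ be independent copies of a pair $(h,w)$ of real random variables with $\|h\|_{\psi_2}\le a$ and $w\in L_4$. Put $A=\sum_i(h_iw_i-\mathbb E\,hw)$. Then, for every $\lambda\in\mathbb R$,*
$$
\mathbb E\exp\Big(\lambda A-\frac{\lambda^2a^2}2\Big(\sum_{i=1}^Nw_i^2+N\|w\|_4^2\Big)\Big)\le1 .
$$

*Proof.* By independence we may take $N=1$. The case $a=0$ is trivial. Otherwise, replacing $(h,w)$ by $(h/a,\lambda aw)$, we may take $a=\lambda=1$.

For fixed $h$, consider $\varphi(s)=e^{hs-s^2/2}=e^{h^2/2}e^{-(s-h)^2/2}$. We have $\varphi(0)=1$ and $\varphi'(0)=h$. Also $\varphi''\le\frac12e^{h^2/2}$, because $(x^2-1)e^{-x^2/2}\le2e^{-3/2}<\frac12$. Taylor's formula gives
$$
e^{hw-w^2/2}\le1+hw+\tfrac14w^2e^{h^2/2}.
$$
By Cauchy–Schwarz, $\mathbb E\,w^2e^{h^2/2}\le\sqrt2\,\|w\|_4^2$. Hence
$$
\mathbb E\,e^{hw-w^2/2}\le1+\mathbb E\,hw+\tfrac12\|w\|_4^2\le\exp\big(\mathbb E\,hw+\tfrac12\|w\|_4^2\big).\qquad\square
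$$

The next lemma is the Gaussian case of the PAC-Bayesian inequality.

**Lemma 3.** *Let $F$ be a random continuous function on $\mathbb R^n$, of polynomial growth, such that $\mathbb E\,e^{F(x)}\le1$ for every $x$. Let $g$ be an independent standard Gaussian vector, and let $t>0$. With probability at least $1-e^{-t}$,*
$$
\mathbb E_gF(x+g)\le|x|^2/2+t\qquad\text{for all }x\in\mathbb R^n.
$$

*Proof.* By Fubini's theorem and Markov's inequality, $\mathbb E_ge^{F(g)}\le e^t$ with probability at least $1-e^{-t}$. For every $x$, a change of variables and Jensen's inequality give
$$
\mathbb E_ge^{F(g)}=\mathbb E_ge^{F(x+g)-\langle x,g\rangle-|x|^2/2}\ge\exp\big(\mathbb E_gF(x+g)-|x|^2/2\big).\qquad\square
$$

## 3. The upper bound

### 3.1 Setup

Order the factors so that $r_1\ge\dots\ge r_p\ge1$. Divide $X^{(k)}$ by $K\|\Sigma_k\|^{1/2}$, and set $B_k=\Sigma_k/\|\Sigma_k\|$. After this rescaling,
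$$
\|\langle X^{(k)},v\rangle\|_{\psi_2}\le|B_k^{1/2}v|,\qquad\|B_k\|\le1,\qquad\operatorname{Tr}B_k\le r_k.\tag{1}
$$
We will use only (1) and the centering. Both are preserved by orthogonal projection of $X^{(k)}$ onto a subspace, with $B_k$ replaced by its compression. Moreover, $Z$ is the increasing limit of the corresponding norms over increasing finite-dimensional subspaces with dense union. So we may assume that each $H_k$ is finite-dimensional.

Let $g_k$ be standard Gaussian vectors in $H_k$, independent of each other and of everything else. We write $\mathbb E_g$ for expectation over the $g_k$ alone, and $\mathbb E_X$ for expectation over $X$ alone. For unit vectors $v_1,\dots,v_p$, put
$$
\theta_k=v_k+\frac{g_k}{\sqrt{r_k}},\qquad\sigma_k=|B_k^{1/2}\theta_k|,\qquad y_k=\langle X^{(k)},\theta_k\rangle,\qquad y_{ik}=\langle X_i^{(k)},\theta_k\rangle.
$$

We need two facts. First, $\sigma_k\le1+|B_k^{1/2}g_k|/\sqrt{r_k}$. The variable $|B_k^{1/2}g_k|^2/r_k$ is a combination of squared standard Gaussians, with nonnegative weights of sum at most $1$. Hence
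$$
\mathbb E_g\sigma_k^m\le C_m\qquad(m\ge1).\tag{2}
$$

Second, for a fixed sample and a fixed $i$, the variables $y_{i1},\dots,y_{ip}$ are independent Gaussians. The variable $y_{ik}$ has mean $\langle X_i^{(k)},v_k\rangle$ and variance $|X_i^{(k)}|^2/r_k$. Hence
$$
\mathbb E_gy_{ik}^4\le3(\mathbb E_gy_{ik}^2)^2\le6|X_i^{(k)}|^2\,\mathbb E_gy_{ik}^2.\tag{3}
$$

### 3.2 A uniform inequality

**Proposition 4.** *Fix $j\le p$ and a monomial $w=y_j^{m_j}\cdots y_p^{m_p}$, where $m_j\in\{0,1\}$ and $m_k\in\{0,1,2\}$ for $k>j$. Let $w_i$ be the same monomial in $y_{ij},\dots,y_{ip}$. Fix $\lambda,t>0$. With probability at least $1-e^{-t}$, for all unit vectors $v_j,\dots,v_p$,*
$$
\mathbb E_g\sum_{i=1}^N\big(y_{ij}w_i-\mathbb E_X\,y_jw\big)\le C_0\lambda\Big(N+\mathbb E_g\sum_{i=1}^Nw_i^2\Big)+C_0\,\frac{r_j+t}\lambda,\tag{4}
$$
*where $C_0$ depends only on $p$.*

*Proof.* For fixed $\theta_j,\dots,\theta_p$, Lemma 2 with $h=y_j$ and $a=\sigma_j$ shows that
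$$
F=\lambda\sum_i\big(y_{ij}w_i-\mathbb E_X\,y_jw\big)-\frac{\lambda^2\sigma_j^2}2\Big(\sum_iw_i^2+N(\mathbb E_Xw^4)^{1/2}\Big)
$$
satisfies $\mathbb E\,e^F\le1$. Regard $F$ as a function of $(\sqrt{r_k}\,\theta_k)_{k\ge j}=x+g$, where $x=(\sqrt{r_k}\,v_k)_{k\ge j}$. Then $|x|^2=\sum_{k\ge j}r_k\le pr_j$. By Lemma 3, with probability at least $1-e^{-t}$,
$$
\mathbb E_gF\le pr_j/2+t\qquad\text{for all unit }v_j,\dots,v_p.
$$

It remains to average the two subtracted terms in $F$. Hölder's inequality and (1) give $(\mathbb E_Xw^4)^{1/2}\lesssim\prod_{k\ge j}\sigma_k^{2m_k}$. So (2) yields
$$
\mathbb E_g\big[\sigma_j^2(\mathbb E_Xw^4)^{1/2}\big]\lesssim1.
$$
Cauchy–Schwarz, (2) and (3) give $\mathbb E_g\,\sigma_j^2y_{ij}^{2m_j}\lesssim\mathbb E_g\,y_{ij}^{2m_j}$. The other factors of $w_i$ do not involve $g_j$, so
$$
\mathbb E_g\,\sigma_j^2w_i^2\lesssim\mathbb E_g\,w_i^2.
$$
Substituting these bounds and dividing by $\lambda$ proves (4). $\square$

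### 3.3 Proof of Theorem 1(a)

Fix $t>0$ and put
$$
L=\prod_{k=3}^p(r_k+\log N+t)\ge1,\qquad V=\sup_{v_2,\dots,v_p}\mathbb E_g\sum_{i=1}^Ny_{i2}^2\cdots y_{ip}^2<\infty.
$$
The supremum is over unit vectors, and $L=1$ if $p=2$. We apply (4) three times, each time with a deterministic $\lambda$.

**Step 1: the sample vectors.** Apply (4) to the one-point sample $X_i$, with $j=k$ and $w=1$. Use $t+\log N$ in place of $t$, and take $\lambda=\sqrt{r_k+\log N+t}$. The left side is $\langle X_i^{(k)},v_k\rangle$ and the right side is $3C_0\lambda$. By a union bound, with probability at least $1-(p-2)e^{-t}$,
$$
|X_i^{(k)}|^2\lesssim r_k+\log N+t\qquad\text{for all }i\le N\text{ and }3\le k\le p.\tag{5}
$$
(This recovers a known norm bound; see [10, 13].)

**Step 2: the quantity $V$.** Take $j=2$ and $w=y_2\,y_3^2\cdots y_p^2$, so that $y_2w=y_2^2\cdots y_p^2$. By Hölder's inequality, (1) and (2), we have $\mathbb E_g\mathbb E_X\,y_2w\lesssim1$. On the event (5), independence and (3) give
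$$
\mathbb E_g\sum_iw_i^2=\sum_i\mathbb E_gy_{i2}^2\prod_{k\ge3}\mathbb E_gy_{ik}^4\le C_1L\sum_i\prod_{k\ge2}\mathbb E_gy_{ik}^2\le C_1LV.
$$
Choose $\lambda=1/(2C_0C_1L)$ in (4) and take the supremum over the $v_k$. Outside a further event of probability $e^{-t}$, we get
$$
V\le CN+\tfrac12V+C(r_2+t)L.
$$
Therefore
$$
V\lesssim W:=N+(r_2+t)L.\tag{6}
$$

**Step 3: the tensor.** Take $j=1$, $w=y_2\cdots y_p$ and $\lambda=\sqrt{(r_1+t)/W}$. The $\theta_k$ are independent with means $v_k$, so the left side of (4) equals
$$
\sum_{i=1}^N\Big(\prod_{k=1}^p\langle X_i^{(k)},v_k\rangle-\mathbb E\prod_{k=1}^p\langle X^{(k)},v_k\rangle\Big).
$$
This expression is odd in $v_1$, so its supremum is $Z$. Also $\mathbb E_g\sum_iw_i^2\le V$. Thus, by (4) and (6), with probability at least $1-pe^{-t}$,
$$
Z\lesssim\lambda W+\frac{r_1+t}\lambda=2\sqrt{(r_1+t)\big(N+(r_2+t)L\big)}\le2\Phi(t).
$$
Replace $t$ by $t+\log p$, and note that $\Phi(t+\log p)\lesssim\Phi(t)$. We obtain $\mathbb P\{Z>C\Phi(t)\}\le e^{-t}$.

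For the moments, let $Y=(Z/C\Phi(q))^{2/p}$. Since $\Phi(sq)\le s^{p/2}\Phi(q)$ for $s\ge1$, we have $\mathbb P\{Y>s\}\le e^{-sq}$ for $s\ge1$. So $Y$ is stochastically dominated by $1+\mathcal E/q$, where $\mathcal E$ is a standard exponential variable. Hence $\|Y\|_{pq/2}\le1+p/2$, which gives $\|Z\|_q\lesssim\Phi(q)$. Undoing the rescaling proves (a). $\square$

## 4. The lower bound

*Proof of Theorem 1(b).* Rescale so that $\|\Sigma_k\|=1$, and keep the ordering of the $r_k$. Let $e_k$ be a unit top eigenvector of $\Sigma_k$. The mean tensor is zero by independence.

Write $|X^{(k)}|^2=\eta^2+Q$, where $\eta=\langle X^{(k)},e_k\rangle$ is a standard Gaussian. The variable $Q$ is independent of $\eta$ and is a nonnegative combination of squared standard Gaussians. Thus $\mathbb EQ=r_k-1$ and $\mathbb EQ^2\le3(\mathbb EQ)^2$. The Paley–Zygmund inequality gives $\mathbb P\{Q\ge(r_k-1)/2\}\ge1/12$. Also $\mathbb P\{\eta^2\ge1+s\}\gtrsim e^{-s}$. So there is an absolute constant $c\in(0,1)$ such that
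$$
\mathbb P\big\{|X^{(k)}|^2\ge(r_k+s)/2\big\}\ge ce^{-s}\qquad(s\ge0).\tag{7}
$$

**The first term of $\Phi(q)$.** Put $w_i=\prod_{k\ge2}\langle X_i^{(k)},e_k\rangle$. Then $Z\ge|\sum_iw_iX_i^{(1)}|$, and the right side has the law of $(\sum_iw_i^2)^{1/2}|X^{(1)}|$. We have
$$
\mathbb E\Big(\sum_iw_i^2\Big)^{1/2}\ge N^{-1/2}\sum_i\mathbb E|w_i|\gtrsim\sqrt N.
$$
By (7) with $s=q$, the $L_q$ norm of $|X^{(1)}|$ is at least a constant times $\sqrt{r_1+q}$. Hence $\|Z\|_q\gtrsim\sqrt{N(r_1+q)}$. This suffices, since $\sum_kr_k\le pr_1$.

**The second term of $\Phi(q)$.** The tensors $T_i=X_i^{(1)}\otimes\dots\otimes X_i^{(p)}$ are independent, and $T_i$ has the same law as $-T_i$. Let $\varepsilon_i$ be independent random signs. For a fixed sample, averaging over all signs but one and using Jensen's inequality gives $\mathbb E_\varepsilon\|\sum_i\varepsilon_iT_i\|^q\ge\max_i\|T_i\|^q$. Hence
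$$
\mathbb EZ^q\ge\mathbb E\max_{i\le N}\prod_{k=1}^p|X_i^{(k)}|^q.
$$
Take $s=(q+\log N)/p$ and $\delta=c^pe^{-q}$. For each $i$, the $p$ events in (7) all hold for $X_i$ with probability at least $\delta/N$. So they all hold for some $i$ with probability at least $1-e^{-\delta}\ge\delta/2$. Since $(\delta/2)^{1/q}\ge c^p/(2e)$,
$$
\|Z\|_q\ge(\delta/2)^{1/q}\prod_{k=1}^p\sqrt{(r_k+s)/2}\gtrsim\prod_{k=1}^p\sqrt{r_k+\log N+q}.\qquad\square
$$

This completes the proof of Theorem 1.

## 5. General function classes

Now let $X,X_1,\dots,X_N$ be i.i.d. in any measurable space, and let $\mathcal F_1,\dots,\mathcal F_p$ be classes of real functions on that space. In [6], $X$ is a tuple and the functions in $\mathcal F_k$ depend only on its $k$-th component. As usual, we take the classes to be countable to avoid measurability questions.

For a metric space $(T,\rho)$, let
$$
\gamma(T,\rho)=\inf\sup_{x\in T}\sum_{s\ge0}2^{s/2}\rho(x,T_s).
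$$
The infimum is over admissible sequences, that is, subsets $T_s\subset T$ with $|T_0|=1$ and $|T_s|\le2^{2^s}$. Assume that $d_k=\sup_{f\in\mathcal F_k}\|f\|_{\psi_2}$ is positive and finite, and that $\gamma_k=\gamma(\mathcal F_k,\psi_2)$ is finite. For $f=(f_1,\dots,f_p)\in\prod_k\mathcal F_k$, put
$$
S(f)=\sum_{i=1}^N\Big(\prod_{k=1}^pf_k(X_i)-\mathbb E\prod_{k=1}^pf_k(X)\Big).
$$

**Theorem 5.** *Let $q\ge1$ and $\Gamma_k=\gamma_k/d_k+\sqrt q$. Then*
$$
\Big\|\sup_f|S(f)|\Big\|_q\le C_p\Big(\prod_{k=1}^pd_k\Big)\Big(\sqrt N\sum_{k=1}^p\Gamma_k+\prod_{k=1}^p\big(\Gamma_k+\sqrt{\log N}\big)\Big).
$$

If $\mathcal F_k$ is symmetric or contains $0$, then $d_k\le\operatorname{diam}\mathcal F_k\le2\gamma_k$. In that case $\Gamma_k\le(1+2\sqrt q)\gamma_k/d_k$, so Theorem 5 contains [6, Theorem 2.2].

We quote one result, the standard generic chaining bound [9, Theorem 3.2]. If $T$ is countable and $\|Y_x-Y_{x'}\|_{\psi_2}\le\rho(x,x')$ for all $x,x'\in T$, then
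$$
\Big\|\sup_x|Y_x|\Big\|_m\le C\Big(\gamma(T,\rho)+\sqrt m\,\sup_x\|Y_x\|_{\psi_2}\Big)\qquad(m\ge1),\tag{8}
$$
with $C$ absolute.

The process $S$ need not have sub-Gaussian increments. We show that it acquires them after division by a single random variable. The first step passes from Lemma 2 to a ratio, by the Gaussian mixture argument of de la Peña, Klass and Lai [8].

**Lemma 6.** *In the setting of Lemma 2, suppose $\|w\|_4\le b$, where $b>0$. Put $D=(Nb^2+\sum_iw_i^2)^{1/2}$. Then $\|A/D\|_{\psi_2}\le\sqrt8\,a$.*

*Proof.* Rescale so that $a=1$ and $Nb^2=1$. Then $D\ge1$ and $\mathbb ED^2\le2$. By Lemma 2, $\mathbb E\,e^{\lambda A-\lambda^2D^2/2}\le1$ for every $\lambda$. Integrating over a standard Gaussian $\lambda$ gives
$$
\mathbb E\Big[(1+D^2)^{-1/2}\exp\frac{A^2}{2(1+D^2)}\Big]\le1.
$$
By Cauchy–Schwarz,
$$
\mathbb E\exp\frac{A^2}{8D^2}\le\mathbb E\exp\frac{A^2}{4(1+D^2)}\le\big(\mathbb E\sqrt{1+D^2}\big)^{1/2}\le3^{1/4}<2.\qquad\square
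$$

*Proof of Theorem 5.* Rescale so that $d_k=1$ for all $k$. We follow the plan of Section 3, with
$$
M_k=1\vee\max_{i\le N}\sup_{f\in\mathcal F_k}|f(X_i)|,\qquad U_j=\Big(N+\sup_f\sum_{i=1}^N\prod_{k\ne j}f_k(X_i)^2\Big)^{1/2}.
$$
Apply (8) to $(f(X))_{f\in\mathcal F_k}$ with $m=pq+\log N$. Taking the maximum over $i$ costs a factor $N^{1/m}\le e$ in $L_m$. Therefore
$$
\|M_k\|_{pq}\lesssim\Gamma_k+\sqrt{\log N}.\tag{9}
$$
In particular, each $U_j$ is almost surely finite.

**A normalized process.** Let $R=\sum_j\Gamma_jU_j$, $Y_f=S(f)/R$ and $\xi=\sup_f|Y_f|$. We claim that
$$
\sup_f|S(f)|=\xi\sum_{j=1}^p\Gamma_jU_j,\qquad\text{with }\ \|\xi\|_{mq}\lesssim\sqrt m\ \text{ for all }m\ge1.\tag{10}
$$

Suppose that $f$ and $f'$ differ only in position $j$. Then $S(f)-S(f')$ is the sum $A$ of Lemma 6, with $h=(f_j-f_j')(X)$ and $w=\prod_{k\ne j}f_k(X)$. By Hölder's inequality we may take $b$ to depend only on $p$, so $D\lesssim U_j\le R/\Gamma_j$. Hence
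$$
\|Y_f-Y_{f'}\|_{\psi_2}\lesssim\|f_j-f_j'\|_{\psi_2}/\Gamma_j.
$$
Changing one position at a time gives, for all $f$ and $f'$,
$$
\|Y_f-Y_{f'}\|_{\psi_2}\lesssim\rho(f,f'):=\sum_{j=1}^p\frac{\|f_j-f_j'\|_{\psi_2}}{\Gamma_j}.
$$
The same argument with $h=f_1(X)$ gives $\|Y_f\|_{\psi_2}\lesssim1/\Gamma_1\le q^{-1/2}$.

If $(\mathcal F_{k,s})_s$ is admissible for $\mathcal F_k$ and $\ell=\lceil\log_2p\rceil$, then the sets $\prod_k\mathcal F_{k,(s-\ell)_+}$ are admissible for $\prod_k\mathcal F_k$. It follows that
$$
\gamma\Big(\prod_k\mathcal F_k,\rho\Big)\lesssim\sum_k\frac{\gamma_k}{\Gamma_k}\le p.
$$
Now (8) proves (10).

**Bounding $U_j$.** Fix $j$. Apply (10) to the list of $2p-2$ classes in which each $\mathcal F_k$ with $k\ne j$ appears twice. Call the resulting random factor $\xi_j$. For either copy of $\mathcal F_k$ in this list, the corresponding quantity $U$ is
$$
\Big(N+\sup_{f,f'}\sum_{i=1}^Nf_k(X_i)^2\prod_{l\ne j,k}f_l(X_i)^2f_l'(X_i)^2\Big)^{1/2}\le U_j\prod_{l\ne j,k}M_l.
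$$
Choose the same function from both copies of each class. Since $\mathbb E\prod_{k\ne j}f_k(X)^2\lesssim1$, we get
$$
U_j^2\lesssim N+\xi_j\,U_j\sum_{k\ne j}\Gamma_k\prod_{l\ne j,k}M_l.
$$
Dividing by $U_j\ge\sqrt N$ gives
$$
U_j\lesssim\sqrt N+\xi_j\sum_{k\ne j}\Gamma_k\prod_{l\ne j,k}M_l.
$$

**Conclusion.** Substituting this into (10) yields
$$
\sup_f|S(f)|\lesssim\xi\sqrt N\sum_j\Gamma_j+\sum_{j\ne k}\Gamma_j\Gamma_k\,\xi\,\xi_j\prod_{l\ne j,k}M_l.
$$
Each term has at most $p$ random factors, and their $L_{pq}$ norms are bounded in (9) and (10). Hölder's inequality completes the proof. $\square$

## References

[1] P. Abdalla and R. Vershynin, *On the dimension-free concentration of simple tensors via matrix deviation*, J. Theoret. Probab. 39 (2026). arXiv:2506.09333.

[2] I. Aden-Ali, *On the injective norm of sums of random tensors and the moments of Gaussian chaoses*, arXiv:2503.10580 (2025).

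[3] O. Al-Ghattas, J. Chen and D. Sanz-Alonso, *Sharp concentration of simple random tensors*, Inf. Inference 14 (2025). arXiv:2502.16916.

[4] B. Bercu and A. Touati, *Exponential inequalities for self-normalized martingales with applications*, Ann. Appl. Probab. 18 (2008). arXiv:0707.3715.

[5] O. Catoni and I. Giulini, *Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression*, arXiv:1712.02747 (2017).

[6] J. Chen and D. Sanz-Alonso, *Sharp concentration of simple random tensors II: asymmetry*, Inf. Inference 15 (2026). arXiv:2505.24144.

[7] J. Chen and D. Sanz-Alonso, *Concentration inequalities for sample cross-covariances*, arXiv:2605.16733 (2026).

[8] V. H. de la Peña, M. J. Klass and T. L. Lai, *Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws*, Ann. Probab. 32 (2004). arXiv:math/0410102.

[9] S. Dirksen, *Tail bounds via generic chaining*, Electron. J. Probab. 20 (2015).

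[10] D. Hsu, S. M. Kakade and T. Zhang, *A tail inequality for quadratic forms of subgaussian random vectors*, Electron. Commun. Probab. 17 (2012).

[11] V. Koltchinskii and K. Lounici, *Concentration inequalities and moment bounds for sample covariance operators*, Bernoulli 23 (2017), 110–133.

[12] S. Mendelson, *Upper bounds on product and multiplier empirical processes*, Stochastic Process. Appl. 126 (2016), 3652–3680.

[13] N. Zhivotovskiy, *Dimension-free bounds for sums of independent matrices and simple tensors via the variational principle*, Electron. J. Probab. 29 (2024). arXiv:2108.08198.
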